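\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\per}{\operatorname{per}}
\newcommand{\thick}{\operatorname{thick}}
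\newcommand{\add}{\operatorname{add}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgr}{\operatorname{\underline{gr}}}

\title{Toric threefolds and symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hille and Perling described the derived category of every smooth projective toric surface by a finite quiver with relations, and on weak Fano surfaces such quivers lead to dimer models. We give a description by a finite quiver in the next dimension. The derived category of every smooth projective toric threefold is the stable category of graded modules over a finite dimensional symmetric algebra, as in the Bernstein--Gelfand--Gelfand correspondence. The same holds for all three-dimensional projective toric stacks, and in every dimension for those whose rays are in general position.
\end{abstract}

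\maketitle

\section{Toric varieties and finite quivers}

We work over $\C$ and write $\D(X)$ for the bounded derived category of coherent sheaves on $X$. A generator $T$ of $\D(X)$ is a \emph{tilting object} if $\Hom(T,T[i])=0$ for $i\ne0$, and a \emph{tilting bundle} if it is also locally free. For a finite dimensional graded self-injective algebra $\Gamma$, we denote by $\sgr\Gamma$ the category of finite dimensional graded modules modulo the maps that factor through a projective module.

There are two classical ways to describe $\D(\PP^n)$ by a finite quiver with relations. Beilinson \cite{Bei} found a tilting bundle. Bernstein, Gelfand and Gelfand \cite{BGG} found an equivalence with $\sgr\Gamma$, where $\Gamma$ is an exterior algebra. King \cite{King} conjectured that Beilinson's description extends to all smooth complete toric varieties, with a sum of line bundles. Line bundles do not suffice \cite{HP06,Efimov}, but on surfaces bundles of higher rank do.

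\begin{theorem}[Hille, Perling \cite{HP14}]
Every smooth projective rational surface has a tilting bundle.
\end{theorem}

Toric weak Fano surfaces even have cyclic strong exceptional sequences of line bundles \cite{HP11}. Bocklandt \cite{Bocklandt} used the corresponding dimer models to explain the toric systems of Hille and Perling by mirror symmetry. There the quiver describes a Calabi--Yau category built from the surface, the derived category of its canonical bundle.

In higher dimensions much less is known. Kawamata \cite{Kawamata} showed that every smooth projective toric variety has a full exceptional collection, which describes $\D(X)$ by a dg algebra. The tilting object of \cite{Cox} lives in a category that is in general larger than $\D(X)$, and the toric Tate resolutions of \cite{BE} use differential modules. Bakhtary \cite{Bakhtary} recently proved that a blow-up has a tilting bundle if the ambient variety and the centre have one. This does not cover flips, and he leaves the case of toric threefolds as a conjecture.

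Our main result is that the second classical description extends to all toric threefolds. By a \emph{projective toric stack} we mean a smooth toric Deligne--Mumford stack \cite{BCS} with projective coarse space.

\begin{theorem}\label{main}
Let $X$ be a projective toric stack of dimension $d$, and assume that any $d-2$ rays of its fan are linearly independent. Then there is a finite dimensional $\Z$-graded algebra $\Gamma$, with $\Gamma^*\cong\Gamma(1)$ as graded bimodules, and a triangle equivalence
\[
\D(X)\cong\sgr\Gamma
\]
under which $-\otimes\omega_X[d+1]$ corresponds to the degree shift $(1)$. The number of simple graded $\Gamma$-modules up to degree shift is the rank of $K_0(X)$.
\end{theorem}

For $d\le3$ the assumption is empty. For $d=4$ it says that no two rays are opposite. In any dimension it holds when the rays are in general position, so it puts no restriction on the Picard rank or on the combinatorial type of the fan.

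\begin{corollary}
For $X$ as in Theorem \ref{main}, $\D(X)$ is equivalent to the homotopy category of exact complexes of finitely generated graded projective $\Gamma$-modules. Moreover there are finitely many objects $\Sigma_1,\dots,\Sigma_k$ such that the objects
\[
\Sigma_i\otimes\omega_X^{n}[(d+1)n],\qquad 1\le i\le k,\ n\in\Z,
\]
have endomorphism ring $\C$, have no nonzero maps to each other, and build every object of $\D(X)$ by extensions alone.
\end{corollary}

\begin{proof}
The first statement is the usual description of a stable category by complete resolutions. For the second, take the simple modules. None of them is projective, because $\Gamma^*\cong\Gamma(1)$ puts the top and the socle of an indecomposable projective in different degrees.
\end{proof}

We do not prove that $X$ has a tilting object, and that question remains open. A tilting object gives an algebra $\Gamma$ as above which is concentrated in degrees $0$ and $1$ \cite{Happel}. Our construction does not control the degrees of $\Gamma$.

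The proof follows the toric minimal model program. If one tries to carry a tilting bundle through a flip, it becomes a complex. Whether new summands can be attached later depends on the amplitude of this complex, and hence on all earlier flips. As for dimer models, we pass to a Calabi--Yau category, but we use the trivial extension of $\D(X)$ in place of the canonical bundle. The key observation, Proposition \ref{step}, is that there the condition for attaching a new summand involves only the current flip.

The paper is organized as follows. Section \ref{sec:triv} treats trivial extensions. In Section \ref{sec:walls} we recall the windows of \cite{HL,BFK} and bound the projection onto a window. Section \ref{sec:proof} contains the proof of the theorem, and the last section illustrates it for the simplest flip.

\section{Trivial extensions}\label{sec:triv}

We write $\Hom^i(F,F')=\Hom(F,F'[i])$. Generation always allows shifts, cones and direct summands. In a semiorthogonal decomposition there are no maps from right to left.

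\subsection{Periodic tilting objects}

Let $A$ be a smooth and proper dg algebra and put $\cD=\per A$. The category $\D(X)$ of a projective toric stack has this form \cite{BLS}. A dg $A$-module is perfect if and only if its total cohomology is finite dimensional, and $\nu=-\otimes^L_AA^*$ is the Serre functor of $\cD$.

The \emph{trivial extension} of $A$ is the square zero extension $\Lambda=A\oplus A^*$. We give it a second grading, with $A$ in degree $0$ and $A^*$ in degree $1$, and we write $(1)$ for the shift of this grading. Let $\cH$ be the category of perfect graded dg $\Lambda$-modules. It is generated by the objects
\[
F_n:=(F\otimes^L_A\Lambda)(n),\qquad F\in\cD,\ n\in\Z,
\]
and by adjunction
\begin{equation}\label{homs}
\Hom^\bullet(F_m,F'_n)=
\begin{cases}
\Hom^\bullet(F,F')&n=m,\\
\Hom^\bullet(F,\nu F')&n=m+1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular $\bigoplus_{i,n}\Hom^i(Q,Q'(n))$ is finite dimensional for all $Q,Q'\in\cH$. The bimodule quasi-isomorphism $\Lambda(1)\to\Lambda^*$ gives
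\begin{equation}\label{serre}
\Hom(Q,M)^*\cong\Hom(M,Q(1))
\end{equation}
for $Q\in\cH$ and every graded dg module $M$.

For an admissible subcategory $\cA\subset\cD$, let $\cH_\cA\subset\cH$ be generated by the $F_n$ with $F\in\cA$. A \emph{periodic tilting object} for $\cA$ is an object $P$ such that the $P(n)$ generate $\cH_\cA$ and
\[
\Hom^{>0}(P,P(n))=0\quad\text{for all }n\in\Z.
\]
By \eqref{serre} the groups $\Hom^{<0}(P,P(n))$ then vanish as well. This is the reason for working in $\cH$.

\begin{lemma}\label{intrinsic}
The existence of a periodic tilting object depends only on $\cA$ as a dg category up to quasi-equivalence, and not on $\cD$ or $A$.
\end{lemma}

\begin{proof}
A quasi-isomorphism $A\to A'$ gives quasi-isomorphisms
\[
A\oplus A^*\leftarrow A\oplus A'^*\to A'\oplus A'^*.
\]
Suppose that $A$ is the dg endomorphism algebra of a generator $K\oplus K'$ and that $e$ is the idempotent of $K$. The $K_n$ generate a copy of the graded perfect category of $e\Lambda e=eAe\oplus(eAe)^*$. Taking for $K$ and $K'$ two generators of $\cD$ shows that $\cH$ is independent of the generator. Taking for $K$ a generator of $\cA$ proves the lemma.
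\end{proof}

\begin{proposition}\label{happel}
Let $P$ be a periodic tilting object for $\cD$ and $\Gamma=\bigoplus_n\Hom(P,P(n))$. Then $\Gamma$ is finite dimensional, $\Gamma^*\cong\Gamma(1)$ as graded bimodules, and $\cD\cong\sgr\Gamma$, with $\nu[1]$ corresponding to $(1)$.
\end{proposition}

\begin{proof}
This is a dg version of Happel's theorem \cite{Happel}; compare also \cite{Keller05}. The properties of $\Gamma$ follow from \eqref{homs} and \eqref{serre}.

Let $\cF$ be the derived category of graded dg $\Lambda$-modules with finite dimensional total cohomology. By derived Morita theory \cite{Keller94}, $P$ gives an equivalence between the graded derived categories of $\Lambda$ and $\Gamma$ that commutes with $(1)$. It maps $\cH$ to the perfect complexes. It maps $\cF$ to $\D^b(\gr\Gamma)$, because $M\in\cF$ if and only if $\bigoplus_{i,n}\Hom^i(Q,M(n))$ is finite dimensional for all $Q\in\cH$. Hence $\cF/\cH\cong\sgr\Gamma$ by \cite{Rickard}.

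For $F\in\cD$ let $\bar F\in\cF$ be $F$ placed in degree $0$, with $A^*$ acting by zero. There is a functorial triangle
\begin{equation}\label{bar}
\overline{\nu F}(-1)\to F_0\to\bar F.
\end{equation}
Its first term has a resolution generated in positive degrees, so it has no maps to any $\bar F'$. Therefore $\Hom(\bar F,\bar F')=\Hom(F_0,\bar F')=\Hom(F,F')$.

We show that this space does not change in $\cF/\cH$. By \eqref{homs}, every $Q\in\cH$ fits in a triangle $Q^+\to Q\to Q^-$, where $Q^+$ is built from objects $K_n$ with $n\ge1$ and $Q^-$ from objects $K_n$ with $n\le0$. We have $\Hom^\bullet(K_n,\bar F)=0$ for $n\ne0$, and by \eqref{serre} $\Hom^\bullet(\bar F,K_n)=0$ for $n\ne1$. So every map $\bar F\to Q$ lifts to $Q^+$, and $\Hom^\bullet(Q^+,\bar F')=0$. It follows that a map $\bar F\to\bar F'$ which factors through $\cH$ is zero. It also follows that every roof $\bar F\leftarrow M\to\bar F'$ can be refined to one whose left leg has a cone of the form $Q^+$, and then its right leg extends to $\bar F$.

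Thus $\cD\to\cF/\cH$ is fully faithful. By \eqref{bar}, $\bar F(1)\cong\overline{\nu F}[1]$ in the quotient, so the image is stable under $(\pm1)$. Every object of $\cF$ is filtered by the second grading, with finitely many nonzero subquotients, each of the form $\bar F(n)$. So the functor is an equivalence.
\end{proof}

\subsection{Lifting from a quotient}

The next lemma is the part of silting reduction \cite{AI,IY} that we need; see also \cite{LVY}.

Let $\cT$ be a Hom-finite idempotent complete triangulated category and $\cP$ a set of objects with $\Hom^{>0}(\cP,\cP)=0$. Assume that for each $N\in\cT$ only finitely many pairs $(P,i)\in\cP\times\Z$ have $\Hom^i(P,N)\ne0$ or $\Hom^i(N,P)\ne0$. Call $N$ \emph{adapted} if $\Hom^{>0}(N,\cP)=0$ and $\Hom^{>0}(\cP,N)=0$. By \cite[Proposition 2.23]{AI}, every $Q\in\thick\cP$ fits in a triangle
\begin{equation}\label{weight}
Q'\to Q\to Q'',
\end{equation}
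where $Q'$ is an iterated extension of objects of $\add\cP[j]$ with $j\le0$, and $Q''$ of such objects with $j\ge1$.

\begin{lemma}\label{lift}
\begin{enumerate}
\item Every $N\in\cT$ can be turned into an adapted object $N'$ by finitely many cones and cocones with shifts of objects of $\add\cP$. If $\Hom^{>0}(N,\cP)=0$, we can arrange that there is a map $N\to N'$ whose cone is an iterated extension of objects of $\add\cP[j]$ with $j\le0$.
\item If $N'$ and $N''$ are adapted and $i>0$, then $\Hom^i_\cT(N',N'')$ injects into $\Hom^i_{\cT/\thick\cP}(N',N'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\ge1$ be maximal with $\Hom^i(N,\cP)\ne0$. Choose $N\to P'[i]$ with $P'\in\add\cP$ through which all maps from $N$ to $\cP[i]$ factor. Its cocone has no maps to $\cP[j]$ for $j\ge i$. After finitely many such steps $\Hom^{>0}(N,\cP)=0$. Dually we remove $\Hom^{i}(\cP,N)$, starting from the largest $i\ge1$, by taking the cone of a map $P'[-i]\to N$. This attaches $P'[1-i]$ and so preserves the first vanishing. This proves (1).

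A map $N'\to N''[i]$ that vanishes in the quotient factors through some $Q\in\thick\cP$. In \eqref{weight} we have $\Hom(N',Q'')=0$ and $\Hom(Q',N''[i])=0$, so the map is zero.
\end{proof}

\subsection{Adding a component}

Let $\cA\subset\cD$ be admissible and let $\pr:\cD\to\cA$ be right adjoint to the inclusion. The Serre functor of $\cA$ is $\nu_\cA=\pr\circ\,\nu$.

\begin{proposition}\label{step}
Let $\cA^+\subset\cD$ be an admissible subcategory generated by $\cA$ and an object $N$ with
\[
\Hom^\bullet(N,\cA)=0\qquad\text{and}\qquad\Hom^i(N,N)=0\text{ for }i\ne0.
\]
Put $C=\pr N$ and assume that
\begin{equation}\label{cond}
\Hom^{<0}(\nu_\cA^jC,C)=0\quad\text{for all }j\ge0.
\end{equation}
If $\cA$ has a periodic tilting object, then so does $\cA^+$.
\end{proposition}

Note that \eqref{cond} does not mention the periodic tilting object of $\cA$.

\begin{proof}
Let $P$ be a periodic tilting object for $\cA$ and $\cP=\{P(n)\mid n\in\Z\}$. It is enough to show that
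\begin{equation}\label{goal}
\Hom^i_{\cH/\cH_\cA}(N_0,N_n)=0\quad\text{for }i>0\text{ and all }n.
\end{equation}
Indeed, let $N'$ be the adapted object that Lemma \ref{lift}(1) produces from $N_0$. All $N'(n)$ are adapted, so by Lemma \ref{lift}(2) the sum $P\oplus N'$ is a periodic tilting object for $\cA^+$.

Put $C^j=\nu_\cA^{-j}C[-j]$. We construct objects $L^0=N_0,L^1,L^2,\dots$ of $\cH$ and triangles
\begin{equation}\label{tower}
(C^j)_j\to L^j\to L^{j-1}\qquad(j\ge1)
\end{equation}
such that, naturally in $F\in\cA$,
\begin{equation}\label{approx}
\Hom^\bullet(L^j,F_n)=
\begin{cases}
\Hom^\bullet(C^{j+1}[1],F)&n=j+1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For $j=0$ this follows from \eqref{homs}, from $\Hom^\bullet(N,\cA)=0$ and from
\[
\Hom(N,\nu F)=\Hom(F,N)^*=\Hom(F,C)^*=\Hom(\nu_\cA^{-1}C,F).
\]
Suppose that $L^{j-1}$ is constructed. By the Yoneda lemma its isomorphism \eqref{approx} is induced by a map $L^{j-1}\to(C^j)_j[1]$. Let $L^j$ be the cocone. Then $\Hom^\bullet(L^j,F_j)=0$. For $n\ne j$ we have $\Hom^\bullet(L^j,F_n)=\Hom^\bullet((C^j)_j,F_n)$. This vanishes unless $n=j+1$, and
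\[
\Hom((C^j)_j,F_{j+1})=\Hom(F,C^j)^*=\Hom(\nu_\cA^{-1}C^j,F)=\Hom(C^{j+1}[1],F).
\]
So \eqref{approx} holds for $L^j$.

Complete the counit to a triangle $C\to N\to R$. Then $\Hom^\bullet(\cA,R)=0$ and $N_n\cong R_n$ in $\cH/\cH_\cA$. An element of the group in \eqref{goal} is a roof $N_0\leftarrow M\to R_n[i]$ whose left leg has a cone $Q\in\cH_\cA$. By \eqref{approx}, $\Hom(L^l,Q)=0$ for large $l$, so $L^l\to N_0$ factors through $M$. The map $L^l\to N_0$ is invertible in the quotient. So it suffices to prove that $\Hom^i(L^l,R_n)=0$ for $i>0$.

By \eqref{tower} we can check this on $N_0$ and on the $(C^j)_j$ with $j\ge1$. By \eqref{homs} only four kinds of groups can be nonzero:
\begin{align*}
\Hom^i(N_0,R_0)&=\Hom^i(N,N)=0,\\
\Hom^i(N_0,R_1)&=\Hom^{-i}(R,N)^*,\\
\Hom^i((C^j)_j,R_j)&=\Hom^i(C^j,R)=0,\\
\Hom^i((C^j)_j,R_{j+1})&=\Hom^{-i}(R,C^j)^*.
\end{align*}
Now use the triangle $N\to R\to C[1]$. The group $\Hom^{-i}(R,N)$ lies in an exact sequence between $\Hom^{-i-1}(C,N)=\Hom^{-i-1}(C,C)$ and $\Hom^{-i}(N,N)$, and both are zero. Finally, since $\Hom^\bullet(N,C^j)=0$,
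\[
\Hom^{-i}(R,C^j)=\Hom^{-i-1}(C,C^j)=\Hom^{-i-j-1}(\nu_\cA^jC,C)=0.\qedhere
\]
\end{proof}

\section{Walls and windows}\label{sec:walls}

\subsection{The minimal model program}

Let a diagonalizable group $G$ act on $V=\C^n$, and let $\beta_1,\dots,\beta_n\in\hat G$ be the degrees of the coordinates. Assume that they span $\hat G_\R$ and lie in an open half-space. For $\theta\in\hat G_\R$ put
\[
V^{\theta}=\Big\{x\in V\;\Big|\;\theta\in\sum_{x_i\ne0}\R_{\ge0}\beta_i\Big\},\qquad X_\theta=[V^\theta/G].
\]
If $\theta$ lies on no hyperplane spanned by some of the $\beta_i$, then $X_\theta$ is empty or a projective toric stack of dimension $d=n-\dim G$. Conversely, the Cox construction presents every projective toric stack $X$ in this way, with one coordinate for each ray. In that presentation every coordinate vanishes somewhere on $X$, and the ray generators $v_i$ satisfy
\begin{equation}\label{gale}
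\sum_i\langle\lambda,\beta_i\rangle v_i=0\quad\text{for every cocharacter }\lambda\text{ of }G.
\end{equation}

Fix the Cox presentation of a stack $X_\theta$ of dimension $d\ge1$. Put $\kappa=\sum\beta_i$ and follow the path $\theta-t\kappa$ for $t\ge0$. For large $t$ the quotient is empty. After a small change of $\theta$, the path meets the above hyperplanes transversally and one at a time.

Let $\theta_0$ be a crossing point. Its hyperplane is $\lambda^\perp$ for a primitive cocharacter $\lambda$ with $\langle\lambda,\kappa\rangle>0$. From now on we grade by $\lambda$, so that $x_i$ has degree $\langle\lambda,\beta_i\rangle$. Write $V=V_+\times V_0\times V_-$ according to the sign of the degree. Let $n_\pm=\dim V_\pm$, and let $\pm\eta_\pm$ be the sum of the degrees of the coordinates on $V_\pm$. Then $\eta_+>\eta_-\ge0$. Put
\[
U=V_0\cap V^{\theta_0},\qquad S_\pm=V_\pm\times U,\qquad\cY=X_{\theta_0}.
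\]
The quotients just before and just after the crossing are the open substacks
\[
X_+=\cY\setminus[S_-/G]\qquad\text{and}\qquad X_-=\cY\setminus[S_+/G].
\]
If $U$ is empty nothing changes. Otherwise we speak of a \emph{wall}. Its \emph{centre} is the projective toric stack $Z=[U/(G/\lambda(\Gm))]$, and
\begin{equation}\label{dim}
\dim Z=d+1-n_+-n_-.
\end{equation}

\begin{lemma}\label{two}
At every wall $n_+\ge2$.
\end{lemma}

\begin{proof}
We have $n_+\ge1$ because $\eta_+>0$. Suppose that $x_i$ is the only coordinate of positive degree. Since $v_i\ne0$, \eqref{gale} gives $n_-\ge1$. Then $x_i$ vanishes somewhere on $X_-$ and nowhere on $X_+$. But the set of $t$ with $\theta-t\kappa\in\sum_{j\ne i}\R_{\ge0}\beta_j$ is an interval containing $0$, which is a contradiction.
\end{proof}

\subsection{Windows}

Fix a wall. The \emph{weights} of $B\in\D(\cY)$ are the $\lambda$-degrees that occur in the cohomology of $B\otimes^L\cO_U$. For an interval $I\subset\Z$, the window $\cW_I$ consists of the objects whose weights lie in $I$.

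Choose a splitting $G=\lambda(\Gm)\times G'$. For $F\in\D(Z)$ and $e\in\Z$, let $N_e(F)\in\D(\cY)$ be obtained by placing $F$ in degree $e$ on $U$, pulling it back to $S_+$ and pushing it forward. By the Koszul resolution its weights lie in $[e-\eta_-,e]$. We use the following case of the main theorem on windows.

\begin{theorem}[Halpern-Leistner \cite{HL}; Ballard, Favero, Katzarkov \cite{BFK}]\label{windows}
If $I$ consists of $\eta_\pm$ integers, then restriction $\cW_I\to\D(X_\pm)$ is an equivalence. The functors $N_e$ are fully faithful. If $\cN_e$ denotes their image, then for $a\le1-\eta_-$ and $b\ge0$ there is a semiorthogonal decomposition
\[
\cW_{[a,b]}=\big\langle\cN_b,\dots,\cN_1,\ \cW_{[1-\eta_-,0]},\ \cN_0,\cN_{-1},\dots,\cN_{a+\eta_-}\big\rangle.
\]
\end{theorem}

For $\eta_-\le m\le\eta_+$ let $\cA_m\subset\D(X_+)$ be the image of $\cW_{[1-m,0]}$. We keep the notation $N_e$ and $\cN_e$ for the restrictions to $X_+$. The theorem gives $\cA_{\eta_-}\cong\D(X_-)$ as dg categories, $\cA_{\eta_+}=\D(X_+)$, and for $m<\eta_+$
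\begin{equation}\label{sod}
\cA_{m+1}=\langle\cA_m,\cN_{\eta_--m}\rangle,\qquad\D(X_+)=\langle\cN_{\eta_+-m},\dots,\cN_1,\cA_m\rangle.
\end{equation}
In particular each $\cA_m$ is admissible.

\subsection{Projecting onto a window}

We write $\D^{\le k}$ for the complexes with no cohomology above degree $k$. For an affine open subset $U'\subset U$ put $W=V_+\times U'\times V_-$. For an object $B$ on $X_\pm$ or on $\cY$, let
\[
h^\pm_w(B)=\RG(W\setminus S_\mp,B)_w
\]
be the part of $\lambda$-degree $w$. Conditions on $h^\pm_w$ are understood to hold for all $U'$.

\begin{lemma}\label{nakayama}
Fix a sign. Let $B\in\cW_I$, where $I$ consists of at most $\eta_\pm$ integers. If $h_w^\pm(B)\in\D^{\le0}$ for all $w\in I$, then $B\in\D^{\le0}$ in a neighbourhood of $S_+\cup S_-$.
\end{lemma}

\begin{proof}
We treat the sign $+$, as the other one is symmetric. The local cohomology of $\cO_W$ along $S_-$ has an increasing filtration whose quotients are copies of $\cO_{S_-}$ generated in degrees at most $-\eta_+$. The coordinates on $V_-$ have negative degree. So by the graded Nakayama lemma $B\otimes^L\cO_{S_-}$ vanishes in $\lambda$-degrees above $\max I$. Hence the local cohomology of $B$ along $S_-$ lives in $\lambda$-degrees at most $\max I-\eta_+<\min I$, and
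\[
h_w^+(B)=\RG(W,B)_w\quad\text{for }w\in I.
\]

If $B\otimes^L\cO_U=0$, then $B$ vanishes near $U$. Otherwise let $t$ be maximal with $H^t(B\otimes^L\cO_U)\ne0$. Then $B\in\D^{\le t}$ near $U$, and $H^t(B\otimes^L\cO_U)$ is a quotient of $H^t(B)$. This quotient lives in degrees from $I$. So $H^t(\RG(W,B)_w)\ne0$ for some $U'$ and some $w\in I$, and therefore $t\le0$.

The support of the positive cohomology of $B$ is thus a closed $\lambda$-invariant set that misses $U$. Every $\lambda$-orbit in $S_+\cup S_-$ has a limit in $U$, so this support misses $S_+\cup S_-$.
\end{proof}

\begin{proposition}\label{projection}
Let $\eta_-\le m<\eta_+$ and let $\pr:\D(X_+)\to\cA_m$ be right adjoint to the inclusion. Let $F$ be a vector bundle on $Z$, and put $N=N_{\eta_--m}(F)$ and $C=\pr N$.
\begin{enumerate}
\item The Serre functor of $\cA_m$ preserves $\cA_m\cap\D^{\le0}$.
\item We have $C\in\D^{\le0}$.
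\item If $n_-\ge1$, then $H^0(C)\to N$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $I=[1-m,0]$. For $F'\in\D(Z)$ we have
\begin{equation}\label{hN}
h_w^+(N_e(F'))=\RG(U',F')\otimes\RG(V_+\setminus0,\cO)_{w-e}.
\end{equation}
The last factor has no higher cohomology if $w-e>-\eta_+$, and it is zero if moreover $w-e<0$. Both inequalities hold for $w\in I$ and $1\le e\le\eta_+-m$.

By \eqref{sod}, for every $B\in\D(X_+)$ the counit $\pr B\to B$ therefore induces an isomorphism on $h_w^+$ for $w\in I$. It is also an isomorphism away from $S_+$. Applying Lemma \ref{nakayama} to the lift of $\pr B$ to $\cW_I$, we find:
\begin{equation}\label{test}
\text{if $B\in\D^{\le0}$ and $h^+_w(B)\in\D^{\le0}$ for all $w\in I$, then $\pr B\in\D^{\le0}$.}
\end{equation}

The variety $W\setminus S_-$ is covered by $n_+$ affine open sets, and $n_+\le d+1$ by \eqref{dim}. So \eqref{test} applies to every $B\in\D^{\le-d}$. The Serre functor of $\cA_m$ is $\pr(-\otimes\omega[d])$, which proves (1).

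Now let $e=\eta_--m$. For $w\in I$ we have $w-e\ge1-\eta_->-\eta_+$. So \eqref{test} applies to the sheaf $N$, which proves (2).

If $n_-\ge1$ then $e\in I$, so $h_e^+(C)\to h_e^+(N)$ is an isomorphism. The sections of degree $e$ generate $N$ on $W\setminus S_-$. Since $C\in\D^{\le0}$, they lift to sections of $H^0(C)$. This proves (3).
\end{proof}

\section{Toric stacks}\label{sec:proof}

\subsection{From surface to tilting bundle}

We need tilting bundles on the centres. The following statement extends the toric case of \cite{HP14} to stacks; for weak Fano stacks see \cite{IU}. The way we recognize the new summand as a vector bundle is Bakhtary's criterion \cite[Theorem 3.1]{Bakhtary}.

\begin{proposition}\label{surfaces}
Every projective toric stack of dimension $d\le2$ has a tilting bundle.
\end{proposition}

\begin{proof}
For $d=0$ take the sum of the characters of a finite abelian group. For $d\ge1$ we use induction on $d$, and we go backwards along the path, starting from the empty stack. At a wall, Lemma \ref{two} and \eqref{dim} give $\dim Z<d$ and $n_-\le1$. So $Z$ has a tilting bundle $F$, and we may assume that $X_-$ has one. We show by induction on $m$ that $\cA_m$ is generated by a vector bundle $P$ on $X_+$ without higher self-extensions.

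Let $m=\eta_-$. If $n_-=0$ then $\cA_m=0$. If $n_-=1$, lift the tilting bundle of $X_-$ to $B\in\cW_{[1-\eta_-,0]}$. The variety $W\setminus S_+$ is affine, so Lemma \ref{nakayama} with the sign $-$ applies to $B$ and to its dual $B^\vee$. Hence both lie in $\D^{\le0}$ on all of $\cY$. A perfect complex with this property is a vector bundle, and we take $P=B|_{X_+}$.

Suppose that $P$ is given for $\cA_m$, with $m<\eta_+$. Let $N$ and $C$ be as in Proposition \ref{projection} and let $R$ be the cone of $C\to N$. Parts (2) and (3) of that proposition give $R[-n_-]\in\D^{\le0}$. Since $\Hom^\bullet(N,\cA_m)=0$, the self-extensions of $N$ do not change in $\D(X_+)/\cA_m$, and they equal those of $F$. So Lemma \ref{lift}, applied to $\cP=\{P\}$ and $N[-n_-]$, gives an object $N'$ such that $P\oplus N'$ generates $\cA_{m+1}$ and has no higher self-extensions.

It remains to see that $N'$ is a vector bundle. It is an iterated extension of $N[-n_-]$ and objects of $\add P[j]$ with $j\le0$. The sheaf $N$ has a locally free resolution of length $n_-$, so $N'^\vee\in\D^{\le0}$. On the other hand there is a triangle
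\[
\pr N'\to N'\to R[-n_-],
\]
and $\Hom^{>0}(P,\pr N')=0$. By a shift of \eqref{weight}, $\pr N'$ is a summand of an iterated extension of objects of $\add P[j]$ with $j\ge0$. Hence $N'\in\D^{\le0}$.
\end{proof}

\subsection{From stack to symmetric algebra}

The previous proof needs $n_-\le1$, so it stops at the first flip. Periodic tilting objects pass through flips.

\begin{theorem}\label{wall}
Consider a wall, in any dimension, whose centre has a tilting bundle. If $\D(X_-)$ has a periodic tilting object, then so does $\D(X_+)$.
\end{theorem}

\begin{proof}
By Lemma \ref{intrinsic}, $\cA_{\eta_-}$ has a periodic tilting object. Let $F$ be a tilting bundle on the centre, let $\eta_-\le m<\eta_+$, and put $N=N_{\eta_--m}(F)$. By \eqref{sod}, $N$ and $\cA_m$ generate $\cA_{m+1}$, and $\Hom^\bullet(N,\cA_m)=0$. Moreover $\Hom^i(N,N)=\Hom^i(F,F)=0$ for $i\ne0$.

By Proposition \ref{projection}, $\nu_{\cA_m}^jC\in\D^{\le0}$ for all $j\ge0$. Since $N$ is a sheaf,
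\[
\Hom^{<0}(\nu_{\cA_m}^jC,C)=\Hom^{<0}(\nu_{\cA_m}^jC,N)=0.
\]
So Proposition \ref{step} takes us from $\cA_m$ to $\cA_{m+1}$, and after finitely many steps we reach $\cA_{\eta_+}=\D(X_+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $T$ is a tilting object, then $T_0$ is a periodic tilting object by \eqref{homs}. This covers $d=0$, so let $d\ge1$ and take the path of Section \ref{sec:walls}.

At a wall, the relation \eqref{gale} involves exactly $n_++n_-$ rays of $X$. By assumption $n_++n_-\ge d-1$. By \eqref{dim} every centre has dimension at most $2$, so it has a tilting bundle by Proposition \ref{surfaces}. Starting from the empty stack and applying Theorem \ref{wall} at each wall, we obtain a periodic tilting object for $\D(X)$. Proposition \ref{happel} gives $\Gamma$ and the equivalence.

Finally, let $q$ act on $K_0(\cH)$ by $(1)$. By \eqref{homs}, $K_0(\cH)=K_0(X)[q^{\pm1}]$. It is also the free $\Z[q^{\pm1}]$-module on the indecomposable graded projective $\Gamma$-modules up to shift. This gives the number of simple modules.
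\end{proof}

\begin{remark}
The assumption on the rays was only used to find tilting bundles on the centres. The conclusion holds for any projective toric stack for which the centres along one path have tilting bundles. For a fourfold, by Lemma \ref{two} and \eqref{dim}, the only centre not covered by Proposition \ref{surfaces} is the base of a final fibration with one-dimensional fibres.
\end{remark}

\section{An example: the Francia flip}

Let $d=3$ and consider a wall whose centre is a point and whose nonzero degrees are $2,1,-1,-1$. Then $\eta_+=3$ and $\eta_-=2$. The flip replaces a weighted line $E_+=\PP(1,2)$ in $X_+$ by a line $E_-$ in $X_-$ with normal bundle $\cO(-1)\oplus\cO(-2)$.

The window $[-1,0]$ corresponds to $\cO(-1)$ and $\cO$ on $E_-$. A tilting bundle on $X_-$ can lift to a vector bundle in this window only if its restriction to $E_-$ is a sum of copies of these two line bundles. Nothing in the earlier steps guarantees this.

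There is one new object, $N=\cO_{E_+}$. By \eqref{hN}, $h^+_0(N)=\C$ and $h^+_{-1}(N)=0$. So its projection $C$, seen on $X_-$, is supported on $E_-$ and has $\RG(C)=\C$ and $\RG(C(1))=0$. Since $\cO\oplus\cO(-1)$ is a tilting bundle on the total space of the normal bundle, this determines $C$. As $\omega_{X_-}$ has degree $1$ on $E_-$, we get
\[
C=\cO_{E_-}(-2)[1],\qquad\nu^jC=\cO_{E_-}(j-2)[3j+1].
\]
Condition \eqref{cond} now only asks that line bundles on $E_-$ have no negative extensions. It holds however complicated the rest of $X_-$ is, and however many flips came before.

\begin{thebibliography}{99}

\bibitem{AI} T.~Aihara, O.~Iyama, \emph{Silting mutation in triangulated categories}, J. London Math. Soc. 85 (2012), 633--668.

\bibitem{Bakhtary} P.~Bakhtary, \emph{Tilting bundles on blowups along smooth centers}, {\tt arXiv:2612.43269}.

\bibitem{Cox} M.~Ballard, C.~Berkesch, M.~Brown, L.~Cranton Heller, D.~Erman, D.~Favero, S.~Ganatra, A.~Hanlon, J.~Huang, \emph{King's conjecture and the Cox category}, {\tt arXiv:2501.00130}.

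\bibitem{BFK} M.~Ballard, D.~Favero, L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019), 235--303.

\bibitem{Bei} A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978), 214--216.

\bibitem{BLS} D.~Bergh, V.~Lunts, O.~Schn\"urer, \emph{Geometricity for derived categories of algebraic stacks}, Selecta Math. 22 (2016), 2535--2568.

\bibitem{BGG} I.~Bernstein, I.~Gelfand, S.~Gelfand, \emph{Algebraic bundles over $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978), 212--214.

\bibitem{Bocklandt} R.~Bocklandt, \emph{Toric systems and mirror symmetry}, Compos. Math. 149 (2013), 1839--1855.

\bibitem{BCS} L.~Borisov, L.~Chen, G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. 18 (2005), 193--215.

\bibitem{BE} M.~Brown, D.~Erman, \emph{Tate resolutions on toric varieties}, J. Eur. Math. Soc. 28 (2026), 269--304.

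\bibitem{Efimov} A.~Efimov, \emph{Maximal lengths of exceptional collections of line bundles}, J. London Math. Soc. 90 (2014), 350--372.

\bibitem{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015), 871--912.

\bibitem{Happel} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, 1988.

\bibitem{HP06} L.~Hille, M.~Perling, \emph{A counterexample to King's conjecture}, Compos. Math. 142 (2006), 1507--1521.

\bibitem{HP11} L.~Hille, M.~Perling, \emph{Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. 147 (2011), 1230--1280.

\bibitem{HP14} L.~Hille, M.~Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014), 625--644.

\bibitem{IU} A.~Ishii, K.~Ueda, \emph{Dimer models and exceptional collections}, {\tt arXiv:0911.4529}.

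\bibitem{IY} O.~Iyama, D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018), 7861--7898.

\bibitem{Kawamata} Y.~Kawamata, \emph{Derived categories of toric varieties}, Michigan Math. J. 54 (2006), 517--535.

\bibitem{Keller94} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.

\bibitem{Keller05} B.~Keller, \emph{On triangulated orbit categories}, Doc. Math. 10 (2005), 551--581.

\bibitem{King} A.~King, \emph{Tilting bundles on some rational surfaces}, preprint, 1997.

\bibitem{LVY} Q.~Liu, J.~Vit\'oria, D.~Yang, \emph{Gluing silting objects}, Nagoya Math. J. 216 (2014), 117--151.

\bibitem{Rickard} J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989), 303--317.

\end{thebibliography}

\end{document}
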